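\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\oc}{\hat{\mathbb C}}
\newcommand{\tf}{\tilde f}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Epb}{\mathrm{Epb}}
\newcommand{\om}{\omega}

\begin{document}

\title[Bowen parameter of expanding rational semigroups]
{Rigidity of the Bowen Parameter for Expanding Rational Semigroups: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sumi and Urba\'nski proved that the Bowen parameter of an expanding rational semigroup is at least the quotient of the entropy by the Lyapunov exponent of the maximal entropy measure. They also proved that, if some generator has degree at least two, equality characterizes the generating systems which one M\"obius map conjugates to monomials $a_jz^{\pm d_0}$. Their argument depends on Zdunik's rigidity theorem. We give a short proof which uses no rigidity or classification theorem. Its ingredients are a positive eigenfunction of the transfer operator, the inequality $\log t\le t-1$, a Poincar\'e function, and Picard's theorem.
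\end{abstract}
\maketitle

\section{Introduction}

A {\bf rational semigroup} is a set of non-constant rational maps of the Riemann sphere $\oc$ which is closed under composition. The dynamical study of these semigroups goes back to Hinkkanen and Martin (\cite{HM}) and to Zhou and Ren (\cite{ZR}). When $G$ has finitely many generators $f_1,\dots,f_s$, one can encode all their compositions in a single skew product map $\tf$ (\cite{S1}). If $\tf$ is expanding, its pressure function has exactly one zero $\delta$, the {\bf Bowen parameter}. Sumi showed that $\delta$ bounds the Hausdorff dimension of the Julia set of $G$ from above, and equals it under the open set condition (\cite{S2}).

The purpose of this paper is to give an elementary proof of the following theorem of Sumi and Urba\'nski (\cite[Theorems 1.1 and 3.1]{SU}).

\begin{thm}[Theorem~\ref{t:main}]\label{t:intro}
Let $\langle f_1,\dots,f_s\rangle$ be expanding, and let $\mu$ be the maximal entropy measure of $\tf$. Then
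\[
\delta\ \ge\ \frac{\log\bigl(\sum_{j=1}^s\deg f_j\bigr)}{\int\log\|\tf'\|\,d\mu}.
\]
If some generator has degree at least two, then equality holds exactly when one M\"obius map conjugates every $f_j$ to a monomial $a_jz^{\pm d_0}$, with $d_0$ independent of $j$.
\end{thm}

The difficult part is the case of equality. In \cite{SU}, the analyticity of the pressure and a comparison of $\mu$ with the conformal measure lead to a cohomological equation, and Zdunik's theorem (\cite{Z}) is then applied to the elements of the semigroup. Zdunik's proof goes through the classification of maps with parabolic orbifold. A variant of her theorem was obtained by Mayer (\cite{Ma}). The simplest earlier route known to us is that of Ji and Xie (\cite{JX}), who use homoclinic orbits to show that a rational map with an infinite linear conformal repeller is a power, Chebyshev or Latt\`es map. That route draws on Sullivan's theory of linear repellers (\cite{Su}, \cite[Chapter 10]{PU}) to obtain affine coordinates, and on the classification of periodic Poincar\'e functions, due to Ritt (\cite{R}; see \cite[Section 2]{BGHR}).

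The proof given here needs none of these results. A single integral identity yields both the inequality and the cohomological equation. In the linearizing coordinate at a repelling fixed point, this equation says that the local symmetries of the Poincar\'e function have derivative of modulus one on the lifted Julia set. As that set is invariant under a dilation, one term of a Taylor expansion is enough to see that the symmetries are affine. The Poincar\'e function is then shown directly to be a M\"obius function of an exponential.

Several of the ideas are borrowed. Eremenko and van Strien (\cite{EvS}) studied the same local symmetries, and lines through the origin in the linearizing plane, for maps with real multipliers. The production of a period from two non-commuting affine maps is found in \cite[Lemma 2.9]{JX} and \cite[Section 2]{BGHR}. The use of $\log t\le t-1$ is standard in thermodynamic formalism. Our passage from one map to the semigroup is a shortened form of the count of critical points in \cite{SU}. What we add is the direct argument in Proposition~\ref{p:rigid}, which replaces Zdunik's theorem in this setting.

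We also recover the application to polynomial semigroups (\cite[Theorem 1.2]{SU}), this time without potential theory.

\begin{thm}[Theorem~\ref{t:poly}]
Let $f_1,\dots,f_s$ be polynomials of degrees $d_j\ge2$ which generate an expanding, postcritically bounded semigroup, and put $d=\sum_jd_j$. If $\delta\le 2\le(\log d)/\sum_j\frac{d_j}{d}\log d_j$, then one affine map conjugates every $f_j$ to a monomial $a_jz^s$.
\end{thm}

\section{Preliminaries}

Here we fix notation, mostly as in \cite{S2,SU}, and state the background facts that we use. The symbol $\|g'(z)\|$ stands for the norm of a derivative with respect to the spherical metric, $g^n$ is the $n$-th iterate of $g$, and $\C^*=\C\setminus\{0\}$.

\begin{dfn}
The {\bf Julia set} $J(G)$ of a rational semigroup $G$ consists of the points having no neighborhood on which $G$ is normal. We write $J(g)$ when $G$ is generated by one map $g$. The {\bf postcritical set} $P(G)$ is the closure of the set of critical values of all elements of $G$.
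\end{dfn}

\begin{dfn}
Let $f=(f_1,\dots,f_s)$ be a tuple of non-constant rational maps, and let $G=\langle f_1,\dots,f_s\rangle$ be the semigroup they generate. Put $d_j=\deg f_j$ and $d=\sum_jd_j$. For a word $w=(w_1,\dots,w_n)$ put $f_w=f_{w_n}\circ\dots\circ f_{w_1}$. Let $\sigma$ be the shift on $\Sigma_s=\{1,\dots,s\}^{\N}$. The {\bf skew product map} on $\Sigma_s\times\oc$ and its derivatives are
\[
\tf(\om,z)=(\sigma\om,f_{\om_1}(z)),\qquad
(\tf^n)'(\om,z)=f_{(\om_1,\dots,\om_n)}'(z).
\]
Its Julia set $J(\tf)$ is the closure of the set of pairs $(\om,z)$ for which $\{f_{(\om_1,\dots,\om_n)}\}_{n\ge1}$ is normal on no neighborhood of $z$. This compact set is completely invariant under $\tf$ and projects onto $J(G)$ (\cite[Proposition 3.2]{S1}).
\end{dfn}

\begin{dfn}[\cite{S2}]
We call $G$ {\bf expanding}, and write $f\in\Exp(s)$, if $J(G)\neq\emptyset$ and there are $C>0$ and $\eta>1$ with $\|(\tf^n)'\|\ge C\eta^n$ on $J(\tf)$ for every $n\geq1$. In this case let $P(t,f)$ be the topological pressure of $-t\log\|\tf'\|$ for $\tf|_{J(\tf)}$. The {\bf Bowen parameter} $\delta=\delta(f)$ is the only zero of $t\mapsto P(t,f)$.
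\end{dfn}

For $f\in\Exp(s)$ there is no critical point in $J(\tf)$, so each point of $J(\tf)$ has exactly $d$ preimages. The next statement is the Ruelle--Perron--Frobenius theorem for the potentials $-\delta\log\|\tf'\|$ and $0$. See \cite[Lemma 3.6]{S2} and \cite{S1}, or \cite{PU} for the general theory.

\begin{fact}\label{f:rpf}
Let $f\in\Exp(s)$.
\begin{enumerate}
\item There is a continuous function $h:J(\tf)\to(0,\infty)$ such that
\[
\sum_{\tf(y)=x}h(y)\|\tf'(y)\|^{-\delta}=h(x)\qquad(x\in J(\tf)).
\]
\item The map $\tf|_{J(\tf)}$ has entropy $\log d$ and a unique invariant probability measure $\mu$ of maximal entropy. The support of $\mu$ is $J(\tf)$, and for every continuous $\psi$,
\[
\int\psi\,d\mu=\int\frac1d\sum_{\tf(y)=x}\psi(y)\,d\mu(x).
\]
\end{enumerate}
\end{fact}

We write $\chi=\int\log\|\tf'\|\,d\mu$. The invariance of $\mu$ gives $n\chi\ge\log(C\eta^n)$ for all $n$, so $\chi>0$.

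\begin{fact}[{\cite[\S 8 and \S 12]{Mi}}]\label{f:poincare}
A rational map $g$ of degree at least two has a fixed point in $J(g)$. If $p$ is a fixed point with multiplier $\lambda$, $|\lambda|>1$, then there is a holomorphic map $\Phi:\C\to\oc$, called a {\bf Poincar\'e function}, which is injective near $0$ and satisfies
\begin{equation}\label{e:poincare}
\Phi(0)=p,\qquad \Phi(\lambda z)=g(\Phi(z)).
\end{equation}
\end{fact}

\section{Results}

We begin with the precise form of Theorem~\ref{t:intro}.

\begin{thm}\label{t:main}
Let $f=(f_1,\dots,f_s)\in\Exp(s)$.
\begin{enumerate}
\item We have $\delta\ge(\log d)/\chi$.
\item Assume $d_1\ge2$. Then $\delta=(\log d)/\chi$ if and only if there are a M\"obius map $\varphi$, a positive integer $d_0$ and numbers $a_j\in\C^*$ such that
\begin{equation}\label{e:monomial}
\varphi\circ f_j\circ\varphi^{-1}(z)=a_jz^{\pm d_0}\qquad(j=1,\dots,s),
\end{equation}
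where the sign may depend on $j$. In this case $d_1=\dots=d_s=d_0$, one may take $a_1=1$, and $\delta=1+\frac{\log s}{\log d_0}$.
\end{enumerate}
\end{thm}

The proof rests on a statement about a single map.

\begin{prop}\label{p:rigid}
Let $g$ be a rational map of degree $D\ge2$. Suppose that a number $L>1$ and a continuous function $\rho:J(g)\to(0,\infty)$ satisfy
\begin{equation}\label{e:rho}
\rho(g(z))\,\|g'(z)\|=L\rho(z)\qquad(z\in J(g)).
\end{equation}
Then $g$ is M\"obius conjugate to $z^{\pm D}$, and $L=D$.
\end{prop}

\begin{proof}
By \eqref{e:rho}, $J(g)$ contains no critical point; in particular $J(g)\ne\oc$. Take a fixed point $p\in J(g)$. Its multiplier $\lambda$ has modulus $L$ by \eqref{e:rho}, and $g^{-2}(p)$ consists of $D^2\ge4$ distinct points. Let $\Phi$ be a Poincar\'e function at $p$, and put
\[
K=\Phi^{-1}(J(g)),\qquad B=\Phi^{-1}(p)\subset K.
\]
Then $K$ is closed and $\lambda K=K$. By Picard's theorem $\Phi$ omits at most two values. Hence $K\ne\C$. Also $\Phi(z)\in g^{-2}(p)\setminus\{p\}$ for some $z$, and then $\lambda^2z\in B$; hence $B\ne\{0\}$.

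Measure $\|\Phi'\|$ from the Euclidean to the spherical metric. By \eqref{e:poincare} and \eqref{e:rho}, the continuous function $\rho(\Phi(z))\|\Phi'(z)\|$ on $K$ is invariant under $z\mapsto\lambda z$. So it equals its value at $0$:
\begin{equation}\label{e:const}
\rho(\Phi(z))\,\|\Phi'(z)\|=\text{const}>0\qquad(z\in K).
\end{equation}
In particular, $\Phi$ has no critical point in $K$.

\medskip\noindent
{\bf Step 1.} {\it For each $b\in B\setminus\{0\}$ there is $u$ with $|u|=1$ such that}
\begin{equation}\label{e:sym}
\Phi(b+uz)=\Phi(z)\qquad(z\in\C).
\end{equation}

As $\Phi$ is injective near $b$, there is a holomorphic function $\gamma$ on a disk $U$ about $0$ with $\gamma(0)=b$ and $\Phi\circ\gamma=\Phi$. It maps $K\cap U$ into $K$, and \eqref{e:const} gives
\[
|\gamma'|=1\quad\text{on }K\cap U.
\]
Put $u=\gamma'(0)$. By the identity theorem, it suffices to show that $\gamma'$ is constant. Suppose instead that $\gamma'(z)=u(1+cz^k+O(z^{k+1}))$ with $c\ne0$ and $k\ge1$. For fixed $z\in K$ and large $n$,
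\[
0=|\gamma'(\lambda^{-n}z)|^2-1=2\operatorname{Re}(c\lambda^{-nk}z^k)+O(L^{-n(k+1)}).
\]
Multiply by $L^{nk}$ and let $n\to\infty$ along a sequence for which $(L/\lambda)^n\to1$. We get $\operatorname{Re}(cz^k)=0$. Thus $K$ lies in finitely many lines through $0$.

It follows that all points of $K$ near $b$ lie on $\R b$. Moreover, two of the points $\lambda^nb$ lie on the same line, so $\lambda^m\in\R$ for some $m\ge1$. Put $t_n=\lambda^{-mn}$. For large $n$ the point $\gamma(t_nb)$ is in $K$ and near $b$, so the real-analytic function $t\mapsto\operatorname{Im}(\gamma(tb)/b)$ vanishes at $t_n$. It therefore vanishes for all small real $t$. Differentiating, we see that $\gamma'(tb)$ is real for such $t$. Hence $\gamma'(t_nb)=\pm1$ for all large $n$. This makes $\gamma'$ constant, a contradiction.

\medskip\noindent
{\bf Step 2.} {\it After a rescaling of $z$, the function $\Phi$ has period $1$, $B=\Z$, and $\lambda\in\Z$.}

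Let $T\subset B$ be the group of periods of $\Phi$. It is discrete, and $\lambda T\subset T$ by \eqref{e:poincare}. Let $b$ and $u$ be as in Step 1. Then $uT\subset T$ by \eqref{e:sym}, and
\[
\Phi(\lambda b+uz)=g(\Phi(b+uz/\lambda))=g(\Phi(z/\lambda))=\Phi(z)=\Phi(b+uz).
\]
Thus $(\lambda-1)b\in T$, and so $T\neq\{0\}$. The closed set $K\ne\C$ contains $\lambda^{-n}T$ for every $n$, so $T$ is not a lattice. Replacing $\Phi(z)$ by $\Phi(\tau z)$, where $\tau$ generates $T$, we may assume that $T=\Z$. The inclusions just proved now give
\[
\lambda\in\Z,\qquad \R\subset K,\qquad b\in\R,\qquad u=\pm1 .
\]
If $u=-1$, then \eqref{e:sym} makes $b/2\in K$ a critical point of $\Phi$, which is impossible. So $u=1$, that is, $b\in T$. As $b\in B\setminus\{0\}$ was arbitrary, $B=\Z$.

\medskip\noindent
{\bf Step 3.} {\it Conclusion.}

By Step 2, $\Phi(z)=M(e^{2\pi iz})$ for a meromorphic function $M$ on $\C^*$ with
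\[
g(M(\zeta))=M(\zeta^{\lambda}),
\]
and $M$ takes the value $p$ only at $\zeta=1$, with multiplicity one. Consequently $M(\zeta)\in g^{-2}(p)$ only if $\zeta^{\lambda^2}=1$. So at least four values are taken only finitely often, and $M$ is rational by Picard's great theorem. Comparing local degrees at $0$ and at $\infty$ in $g^2(M(\zeta))=M(\zeta^{\lambda^2})$, we find that $M(0)$ and $M(\infty)$ are critical points of $g^2$. Hence neither is $p$, and $\deg M=1$. Therefore $M^{-1}\circ g\circ M(\zeta)=\zeta^\lambda$ and $D=|\lambda|=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
With $h$ from Fact~\ref{f:rpf}, define a positive continuous function on $J(\tf)$ by
\[
q=d\cdot\frac{h}{h\circ\tf}\cdot\|\tf'\|^{-\delta}.
\]
Fact~\ref{f:rpf} gives $\int q\,d\mu=1$, and the invariance of $\mu$ gives $\int\log q\,d\mu=\log d-\delta\chi$. Hence
\begin{equation}\label{e:defect}
\delta\chi-\log d=\int(q-1-\log q)\,d\mu .
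\end{equation}
The integrand is non-negative and vanishes only where $q=1$. This proves (1).

Now assume $d_1\ge2$ and $\delta\chi=\log d$; then $\delta>0$. As $\mu$ has full support, \eqref{e:defect} forces $q\equiv1$. With $\rho=h^{1/\delta}$ and $L=d^{1/\delta}>1$, this reads
\begin{equation}\label{e:cohom}
(\rho\circ\tf)\,\|\tf'\|=L\rho\quad\text{on }J(\tf).
\end{equation}
Let $w$ be a word of length $n$ with $\deg f_w\ge2$, and let $\om=www\cdots$. Then $\{\om\}\times J(f_w)\subset J(\tf)$ and $\tf^n(\om,z)=(\om,f_w(z))$. Iterating \eqref{e:cohom}, we see that Proposition~\ref{p:rigid} applies to $f_w$, with the function $\rho(\om,\cdot)$ and the constant $L^n$.

In particular, $f_1$ and all the maps $f_1\circ f_j$ are conjugate to power maps, and their degrees are $d_1=L$ and $d_1d_j=L^2$. So every $d_j$ equals $d_0:=L$. Choose the coordinate so that $f_1(z)=z^{\pm d_0}$. Then $0$ and $\infty$ are critical values of $f_1\circ f_j$. A power map has just two critical values, and they form a completely invariant set. Therefore
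\[
\{0,\infty\}=(f_1\circ f_j)^{-1}(\{0,\infty\})=f_j^{-1}(\{0,\infty\}).
\]
Thus $f_j$ has no zero or pole in $\C^*$, which means that $f_j(z)=a_jz^{\pm d_0}$. This is \eqref{e:monomial}, with $a_1=1$.

Conversely, assume \eqref{e:monomial}; then $d_0=d_1\geq2$. The points $\varphi^{-1}(0)$ and $\varphi^{-1}(\infty)$ are critical for every $f_j$, so they lie outside $J(G)$. Each $f_j$ multiplies the metric $|\varphi'(z)/\varphi(z)|\,|dz|$ by $d_0$. If $\rho$ is the density of this metric with respect to the spherical one, then \eqref{e:cohom} holds with $L=d_0$. So $\log\|\tf'\|$ differs from $\log d_0$ by a continuous coboundary, whence $\chi=\log d_0$ and $P(t,f)=\log d-t\log d_0$. Since $d=sd_0$, we obtain $\delta=(\log d)/\chi=1+\frac{\log s}{\log d_0}$.
\end{proof}

We turn to the application to polynomials. Let $\Epb(s)$ be the set of those $f\in\Exp(s)$ for which every $f_j$ is a polynomial of degree at least two and $P(G)\cap\C$ is bounded. The following formula is derived in \cite{SU} from fiberwise Green's functions. The classical product formula for the discriminant is enough.

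\begin{lem}\label{l:chi}
If $f\in\Epb(s)$, then $\chi=\sum_{j=1}^s\frac{d_j}{d}\log d_j$.
\end{lem}

\begin{proof}
Since $G$ is expanding, $P(G)\cap J(G)=\emptyset$ (\cite[Theorem 1.1]{S2}). So $J(G)$ is a compact subset of $\C$, and $\log|v-z|$ is bounded for $v\in P(G)\cap\C$ and $z\in J(G)$. Let $w$ be a word of length $n$, and let $D_w$ and $A_w$ be the degree and the leading coefficient of $f_w$. Factoring $f_w'$ and $f_w-z$, we get
\[
\prod_{f_w(y)=z}|f_w'(y)|=D_w^{D_w}|A_w|\prod_{c}|f_w(c)-z|,
\]
where $c$ runs over the $D_w-1$ finite critical points of $f_w$, with multiplicity. As all $d_j\ge2$, we have $\log|A_w|=\sum_{k=1}^nd_{w_{k+1}}\cdots d_{w_n}\log|A_{w_k}|=O(D_w)$. The Euclidean and spherical metrics are comparable on $J(G)$, so
\[
\sum_{f_w(y)=z}\log\|f_w'(y)\|=D_w\log D_w+O(D_w),
\]
uniformly in $w$ and $z\in J(G)$. Apply Fact~\ref{f:rpf}(2) $n$ times to $\psi=\log\|(\tf^n)'\|$. Since $\sum_{|w|=n}D_w=d^n$, this gives
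\[
n\chi=\sum_{|w|=n}\frac{D_w}{d^n}\log D_w+O(1)=n\sum_{j=1}^s\frac{d_j}{d}\log d_j+O(1).
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{thm}\label{t:poly}
Let $f\in\Epb(s)$, and assume that $\delta\le2\le(\log d)/\sum_j\frac{d_j}{d}\log d_j$. Then both inequalities are equalities, and there are an affine map $\varphi$ and numbers $a_j\in\C^*$ with $\varphi\circ f_j\circ\varphi^{-1}(z)=a_jz^s$ for every $j$.
\end{thm}

\begin{proof}
Lemma~\ref{l:chi} and Theorem~\ref{t:main}(1) give $\delta=2=(\log d)/\chi$. So \eqref{e:monomial} holds and $2=1+\frac{\log s}{\log d_0}$, that is, $d_0=s$. The point $\varphi(\infty)$ is a fixed critical point of each monomial in \eqref{e:monomial}. Hence it is $0$ or $\infty$, and all the signs are $+$. Replacing $\varphi$ by $1/\varphi$ if necessary makes $\varphi$ affine.
\end{proof}

\section{Remarks and examples}

We close with comments on the scope of the argument and on the degree hypothesis.

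\begin{rem}
Proposition~\ref{p:rigid} is the case of Zdunik's theorem that is needed for expanding semigroups. We do not claim a new proof of her theorem for maps with critical points in the Julia set. The other maps on her list correspond to the two possibilities excluded in Step 2: a lattice of periods leads to Latt\`es maps, and $u=-1$ leads to Chebyshev maps.
\end{rem}

The hypothesis $d_1\ge2$ is part of \cite[Theorem 3.1]{SU}, although it is not repeated in the introduction of that paper. If all generators are M\"obius maps, the inequality still holds, but both implications in Theorem~\ref{t:main}(2) fail.

\begin{ex}
Let $f=(3z,\,3z-2)$. Then $J(G)$ is the middle-third Cantor set, $P(t,f)=\log2-t\log3$ and $\chi=\log3$. So $\delta=(\log d)/\chi$. However, no pair of points is invariant under both generators, so \eqref{e:monomial} cannot hold.
\end{ex}

\begin{ex}
Let $f=(2z,\,3z)$, which has the form \eqref{e:monomial} with $d_0=1$. Here $J(G)=\{0\}$ and $\chi=\frac12\log6$. We have $1=2^{-\delta}+3^{-\delta}>2\cdot6^{-\delta/2}$, and so $\delta>(\log d)/\chi$.
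\end{ex}

\end{document}
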